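\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\wW}{\widetilde{W}}
\newcommand{\wK}{\widetilde{K}}
\newcommand{\ws}{\widetilde{\sigma}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Lagrange Interpolation and Limits of Symmetric Spaces]
{Lagrange Interpolation and the Paley--Wiener Theorem for Limits of
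Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Paley--Wiener theorem of \'Olafsson and Wolf
for direct limits of classical riemannian symmetric spaces. The problem is
to extend a Weyl group invariant Paley--Wiener function to the next rank
without increasing its exponential type. We write down such an extension by
the Lagrange interpolation formula, which takes the place of Rais' theorem
and of the theory of invariant polynomials.
\end{abstract}
\maketitle

\section*{Introduction}

\noindent
Roughly speaking, a symmetric space $M_k$ propagates a subspace $M_n$ when
their root systems belong to the same classical series and the Cartan
subspace $\fa_n$ is obtained from $\fa_k$ by setting some coordinates equal
to zero. The model is $\SL(n,\R)/\SO(n)\subset \SL(k,\R)/\SO(k)$.

For such a pair \'Olafsson and Wolf \cite{OW} proved that every invariant
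Paley--Wiener function of type $r$ on $\fa_{n,\C}$ is the restriction of an
invariant Paley--Wiener function of the same type on $\fa_{k,\C}$. Here
invariance refers to the Weyl group, slightly enlarged in type $D$. Along a
sequence of propagations, the Paley--Wiener spaces and the spaces of
invariant smooth functions supported in a ball of radius $r$ therefore form
isomorphic projective systems with surjective maps. This is their
Paley--Wiener theorem for $\varinjlim M_n$. We prove it here in all three of
its forms: for spaces of noncompact type, for compact groups, and for spaces
of compact type. These are Theorems \ref{th-noncompact}, \ref{th-group} and
\ref{th-compact}.

On a single space the Paley--Wiener theorem is due to Helgason \cite{He66}
and Gangolli \cite{Ga} in the noncompact case, to Gonzalez \cite{Go} for
compact groups, and to \'Olafsson and Schlichtkrull \cite{OS} for compact
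symmetric spaces. These results are the starting point of \cite{OW}, and
they are ours as well. The passage from one rank to another is made in
\cite{OW} with three further tools: an extension theorem of Cowling
\cite{Co}, Rais' decomposition \cite{Ra} of a Paley--Wiener function over
the invariant ones, and the restriction theorem for invariant polynomials of
\cite{OW10}. The same argument appears in \cite{OW09}, and the results are
surveyed in \cite{DO}. We know of no other proof.

Our argument is as follows. Let $F$ be given on the hyperplane $z_1=0$.
Extend it off that hyperplane, keeping only the symmetries that preserve the
hyperplane, and let $F_j$ be the result of exchanging $z_1$ and $z_j$ in
this extension. Put $u_j=z_j$ in type $A$ and $u_j=z_j^2$ in the other
types. Then
\[
\sum_j F_j\prod_{i\ne j}\frac{u_i}{u_i-u_j}
\]
is the value at $0$ of the Lagrange polynomial with nodes $u_j$ and values
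$F_j$. It is invariant because the order of the nodes does not matter. Its
poles cancel because it is invariant. On $z_1=0$ it equals $F$ because
there $0$ is the first node.

Section \ref{sec1} carries this out. It contains the substance of the
proof and assumes only the Paley--Wiener theorem for $\R^n$. The main result
there is Theorem \ref{th-lagrange}.

In Section \ref{sec2} we express propagation in coordinates and iterate the
formula. In Section \ref{sec3} we read off the theorem for limits of spaces
of noncompact type.

Sections \ref{sec4} and \ref{sec5} treat compact groups and compact
symmetric spaces. There the Fourier transform is at first defined only on a
discrete set, and we check that its extension is unique in a range of radii
that does not shrink as the rank grows. Finally, in Section \ref{sec6} we
compare the two proofs.

\section{Interpolation and Extension of Paley--Wiener Functions}\label{sec1}

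\noindent
In this section we prove two known lemmas and then combine them with the
interpolation formula.

Let $E$ be a finite dimensional Euclidean space and let $r>0$. The inner
product $\langle\cdot,\cdot\rangle$ is extended bilinearly to $E_\C$, and
$|\cdot|$ is the hermitian norm. Let $\PW_r(E_\C)$ be the space of entire
functions $F$ such that
\begin{equation}\label{eq-PW}
\sup_{z\in E_\C}\,(1+|z|)^N e^{-r|\Im z|}\,|F(z)|<\infty
\quad\text{for every } N\geqq 0\, .
\end{equation}
This condition is preserved by orthogonal changes of variable, by
multiplication by polynomials, and by restriction to a complexified
subspace. By the classical Paley--Wiener theorem, the Fourier transform
$\widehat f(z)=\int_E f(x)e^{-i\langle x,z\rangle}dx$ is a bijection onto
$\PW_r(E_\C)$ from the space $C_r^\infty(E)$ of smooth functions that vanish
for $|x|\geqq r$. A group written as a superscript denotes invariants.

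The first lemma is a form of Cowling's theorem \cite{Co}.

\begin{lemma}[Cowling]\label{le-extend}
Let $E$ be a subspace of a Euclidean space $E'$. There is a linear map
$F\mapsto F^\sharp$ from $\PW_r(E_\C)$ to $\PW_r(E'_\C)$ such that
$F^\sharp|_{E_\C}=F$, and such that $F^\sharp$ is fixed by every
$w\in\rO(E')$ that preserves $E$ and fixes $F$.
\end{lemma}

\begin{proof}
We may assume that $d=\dim E^\perp>0$. Choose a radial
$\phi\in C_1^\infty(E^\perp)$ with integral $1$ and put
$h(x)=(r^2-|x|^2)/r$. Given $F=\widehat f$, define $g$ on $E\oplus E^\perp$
by
\[
g(x,y)=f(x)\,h(x)^{-d}\,\phi\bigl(y/h(x)\bigr)\ \text{ if } |x|<r,
\qquad g(x,y)=0\ \text{ if } |x|\geqq r\, .
\]
Where $g\ne0$ we have $|y|^2\leqq h(x)^2\leqq r^2-|x|^2$, so $g$ is supported
in the closed ball of radius $r$. For $|x|<r$, each derivative of $g$ is a
finite sum of terms $\partial^a f(x)\,h(x)^{-p}\,b(x,y)$ with $b$ bounded.
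Since $f$ vanishes to infinite order on $|x|=r$, each term is $O(h(x)^N)$
for every $N$. Thus $g\in C_r^\infty(E')$. Put $F^\sharp=\widehat g$. It
restricts to $F$ because $\int g(x,y)\,dy=f(x)$, and it has the stated
invariance because $h$ and $\phi$ are radial.
\end{proof}

The second is the usual division lemma; compare \cite[Lemma 5.13, p.~288]{He94}.

\begin{lemma}\label{le-divide}
Let $D$ be a product of pairwise nonproportional real linear forms on $E$.
If $F\in\PW_r(E_\C)$ vanishes on the zero set of $D$ in $E_\C$, then
$F/D\in\PW_r(E_\C)$.
\end{lemma}

\begin{proof}
Let $\langle\alpha,\cdot\rangle$ be a factor of $D$, scaled so that
$|\alpha|=1$. The quotient $Q=F/\langle\alpha,\cdot\rangle$ is entire. If
$|\langle\alpha,z\rangle|\geqq1$ then $|Q(z)|\leqq|F(z)|$. Otherwise the
maximum principle gives
\[
|Q(z)|\leqq\max_{|t|=2}|Q(z+t\alpha)|\leqq\max_{|t|=2}|F(z+t\alpha)|\, .
\]
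The weight in (\ref{eq-PW}) changes by a bounded factor under these
translations, so $Q\in\PW_r(E_\C)$. By continuity $Q$ vanishes on the
remaining hyperplanes, and we repeat the argument.
\end{proof}

We need two series of Euclidean spaces $E(m)$, each with a reflection group
$W(m)$ and with polynomials $u_1,\dots,u_m$ that are permuted by $W(m)$.
\begin{itemize}
\item[(A)] For $m\geqq2$, $E(m)=\{x\in\R^m\mid\sum x_i=0\}$, $W(m)$ is the
group of permutations of the coordinates, and $u_i(z)=z_i$.
\item[(B)] For $m\geqq1$, $E(m)=\R^m$, $W(m)$ is the group of all signed
permutations, and $u_i(z)=z_i^2$.
\end{itemize}
In both series we embed $E(m-1)$ in $E(m)$ by $x\mapsto(0,x)$. The extra
summand $V$ in the next theorem is there to accommodate reducible symmetric
spaces.

\begin{theorem}\label{th-lagrange}
Let $m\geqq3$ in case {\rm (A)} and $m\geqq2$ in case {\rm (B)}. Let $V$ be
a Euclidean space, let $\Gamma$ be a subgroup of $\rO(V)$, and put
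$E=V\oplus E(m-1)$ and $E'=V\oplus E(m)$. For
$F\in\PW_r(E_\C)^{\Gamma\times W(m-1)}$ let $F_j=F^\sharp\circ\tau_j$, where
$\tau_j\in W(m)$ exchanges $z_1$ and $z_j$. Then
\begin{equation}\label{eq-L}
LF=\sum_{j=1}^m F_j\prod_{i\ne j}\frac{u_i}{u_i-u_j}
\end{equation}
defines an element of $\PW_r(E'_\C)^{\Gamma\times W(m)}$, and $LF|_{E_\C}=F$.
\end{theorem}

\begin{proof}
At first $LF$ is defined where $D=\prod_{i<j}(u_i-u_j)$ is not zero.

\emph{Invariance.} An element of $\Gamma\times W(m)$ that fixes $u_1$
preserves $E$ and acts there as an element of $\Gamma\times W(m-1)$, so it
fixes $F^\sharp$. Now let $w\in\Gamma\times W(m)$ be arbitrary and write
$u_j\circ w=u_{j'}$. Then $\tau_jw\tau_{j'}$ fixes $u_1$, hence fixes
$F^\sharp$, and so $F_j\circ w=F_{j'}$. Thus $w$ permutes the terms of
(\ref{eq-L}).

\emph{Growth.} The product $D\cdot LF$ is a sum of polynomial multiples of
the $F_j$, so it belongs to $\PW_r(E'_\C)$. The linear factors of $D$ are
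the $z_i-z_j$ with $i<j$, together with the $z_i+z_j$ in case (B), and no
two are proportional. The reflection in the kernel of any one of them lies
in $W(m)$ and exchanges $u_i$ and $u_j$. It changes the sign of $D$, hence
that of $D\cdot LF$, which therefore vanishes on that kernel. By Lemma
\ref{le-divide}, $LF\in\PW_r(E'_\C)$.

\emph{Restriction.} On $E_\C$ we have $u_1=0$. At a point of $E_\C$ where
$D\ne0$, the terms of (\ref{eq-L}) with $j\ne1$ vanish and the term $j=1$ is
$F^\sharp=F$. Such points are dense in $E_\C$, because the assumption on $m$
ensures that no $u_i-u_j$ vanishes identically on $E$.
\end{proof}

\begin{remark}{\rm
The smallest instance of (B) extends an even function $F$ of one variable to
\[
LF(z_1,z_2)=\frac{z_2^2\,F^\sharp(z_1,z_2)-z_1^2\,F^\sharp(z_2,z_1)}
{z_2^2-z_1^2}\, .
\]
As an operator on polynomials, the Lagrange symmetrizer is classical in the
theory of symmetric functions and divided differences; see for example
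\cite[Definition 5 and Lemma 6]{FL}. Our contribution is only its
application to the extension problem.} \hfill $\diamondsuit$
\end{remark}

\section{Propagation of Symmetric Spaces}\label{sec2}

\noindent
In this section we describe the setting of \cite{OW} in the coordinates of
Section \ref{sec1} and deduce the restriction theorem.

Let $M=G/K$ be a simply connected riemannian symmetric space of compact or
noncompact type, with base point $x_o=eK$ and involution $\theta$. We take
$G$ connected, semisimple, with finite center, and acting almost
effectively. Let $\fg=\fk\oplus\fs$ be the decomposition under $\theta$, let
$\fa\subset\fs$ be maximal abelian, and let $\Sigma$ and $W$ be the
restricted root system and its Weyl group. The metric identifies $\fa^*$
with $\fa$. In the compact case we divide roots and weights by $\sqrt{-1}$,
so that they too lie in $\fa$. As usual $\rho$ is half the sum of the
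positive roots, counted with multiplicity. We write $C_r^\infty(M)$ for the
smooth functions supported in the closed ball of radius $r$ about $x_o$.

As in \cite{OW}, all root systems are classical. If $M$ is irreducible,
there are orthonormal coordinates and a constant $c>0$ such that the simple
roots, from left to right in the Dynkin diagram, are
\begin{equation}\label{eq-roots}
\begin{aligned}
&c(e_1-e_2),\ \dots,\ c(e_{m-1}-e_m) &&\text{in type $A$, followed by}\\
&ce_m,\quad 2ce_m,\quad\text{or}\quad c(e_{m-1}+e_m)
&&\text{in type $B$, $C$, or $D$.}
\end{aligned}
\end{equation}
The nonreduced systems count as type $B$. Thus $\fa=E(m)$, from series (A)
in type $A$ and from series (B) otherwise. Put $\wW=W(m)$. Then $\wW=W$
except in type $D$, where $\wW$ is generated by $W$ and the change of sign
$\sigma$ of the last coordinate.

The spaces of type $D$ are $\SO(2m,\C)/\SO(2m)$,
$\SO_o(m,m)/(\SO(m)\times\SO(m))$ and their compact duals. For each of them,
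conjugation by a coordinate reflection is an automorphism of $\fg$ that
commutes with $\theta$ and induces $\sigma$ on $\fa$. It defines an isometry
$\ws$ of $M$ that fixes $x_o$ and normalizes the action of $K$. Let $\wK$ be
the group of isometries generated by $K$ and $\ws$ in type $D$, and let
$\wK=K$ otherwise. For reducible $M$, the groups $\wW$ and $\wK$ are the
products of those of the factors.

Suppose that $M_n$ and $M_k$ are irreducible, with $G_n\subseteqq G_k$,
$K_n=K_k\cap G_n$, $\fa_n\subseteqq\fa_k$ and compatible metrics. Then $M_k$
\emph{propagates} $M_n$ if its simple roots are those of $M_n$ together with
zero or more new ones on the left. In the coordinates (\ref{eq-roots}), the
two spaces have the same type and the same $c$, and $\fa_n\subseteqq\fa_k$
is the inclusion
\[
E(m)\subseteqq E(m')\, ,\qquad x\mapsto(0,\dots,0,x)\, ;
\]
compare \cite[Section 1]{OW10}. In the reducible case one asks that the
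factors of $M_n$ be propagated by distinct factors of $M_k$, and $M_k$ may
have further factors. Every element of $\wW_n$ is the restriction of an
element of $\wW_k$, so restriction of functions gives a map
\[
P^k_n:\PW_r(\fa_{k,\C})^{\wW_k}\to\PW_r(\fa_{n,\C})^{\wW_n}\, .
\]

\begin{theorem}\label{th-restrict}
If $M_k$ propagates $M_n$ and $r>0$, then $P^k_n$ has a linear right
inverse. In particular it is surjective.
\end{theorem}

\begin{proof}
Enlarge the factors of $\fa_n$ one coordinate at a time. At each step apply
Theorem \ref{th-lagrange}, with $V$ the sum of the other factors and
$\Gamma$ the product of their groups. If $\fa_k$ has further factors, extend
across them by Lemma \ref{le-extend}.
\end{proof}

We call a finite or infinite sequence $\{M_n\}$ \emph{propagating} if $M_k$
propagates $M_n$ whenever $k\geqq n$. For such a sequence put
\[
\PW_r(\fa_{\infty,\C})^{\wW_\infty}
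:=\varprojlim\,\bigl\{\PW_r(\fa_{n,\C})^{\wW_n},P^k_n\bigr\}\, ,
\]
and let $P^\infty_n$ be the projection to the $n$th term.

\begin{corollary}\label{co-limit}
Each $P^\infty_n$ has a linear right inverse, and
$\PW_r(\fa_{\infty,\C})^{\wW_\infty}\ne\{0\}$.
\end{corollary}

\begin{proof}
Given a function at level $n$, restrict it to the lower levels and extend it
successively to the higher ones by Theorem \ref{th-restrict}. The space at
level $n$ is nonzero since it contains the Fourier transforms of the radial
functions in $C_r^\infty(\fa_n)$.
\end{proof}

\section{Application to Limits of Spaces of Noncompact Type}\label{sec3}

\noindent
We now carry these results over to functions on $M$. Here and in the next
two sections we quote a Paley--Wiener theorem for a single space. Such
theorems are usually stated for the Killing metric. Rescaling the metric on
the irreducible factors does not affect their proofs, and, like \cite{OW},
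we use them in that generality.

Let $M$ be of noncompact type, and write $x\in K\,a(x)\,N$ according to the
Iwasawa decomposition. The spherical functions and the spherical transform
are
\[
\varphi_\lambda(x)=\int_K a(xk)^{i\lambda-\rho}\,dk\, ,\qquad
\cF f(\lambda)=\int_M f(x)\varphi_{-\lambda}(x)\,dx\, ,\qquad
\lambda\in\fa_\C\, .
\]

\begin{theorem}[Helgason, Gangolli; see {\cite[Ch.~IV, Theorem 7.1]{He84}}]
For every $r>0$, $\cF$ is a bijection of $C_r^\infty(M)^K$ onto
$\PW_r(\fa_\C)^W$.
\end{theorem}

Consider a factor of type $D$. Since $\sigma$ permutes the simple roots,
$\ws$ respects the Iwasawa decomposition and $\sigma\rho=\rho$. Hence
$\varphi_\lambda\circ\ws=\varphi_{\sigma\lambda}$. As $\ws$ preserves the
measure on $M$, we get
\begin{equation}\label{eq-sigma}
\cF(f\circ\ws)=(\cF f)\circ\sigma\, .
\end{equation}
Therefore $\cF$ restricts to a linear bijection
\begin{equation}\label{eq-bij}
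\cF:C_r^\infty(M)^{\wK}\to\PW_r(\fa_\C)^{\wW}\, .
\end{equation}

For a propagating sequence we follow \cite{OW} and define
\begin{equation}\label{eq-C}
C^k_n:=\cF_n^{-1}\circ P^k_n\circ\cF_k\, ,\qquad
C_r^\infty(M_\infty)^{\wK_\infty}
:=\varprojlim\,\bigl\{C_r^\infty(M_n)^{\wK_n},C^k_n\bigr\}\, ,
\end{equation}
with projections $C^\infty_n$. The following is \cite[Theorems 3.5 and 3.7]{OW}.

\begin{theorem}[Paley--Wiener Theorem for Direct Limits]\label{th-noncompact}
Let $\{M_n\}$ be a propagating sequence of spaces of noncompact type and let
$r>0$.
\begin{enumerate}
\item The maps $P^k_n$ and $C^k_n$ are surjective for all $k\geqq n$.
\item The projections $P^\infty_n$ and $C^\infty_n$ are surjective for all
$n$, and both projective limits are nonzero.
\item The map $\cF_\infty:(f_n)_n\mapsto(\cF_nf_n)_n$ is a linear
isomorphism of $C_r^\infty(M_\infty)^{\wK_\infty}$ onto
$\PW_r(\fa_{\infty,\C})^{\wW_\infty}$.
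\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{eq-bij}) and (\ref{eq-C}) the $\cF_n$ form an isomorphism of
projective systems. This gives (3), and it reduces (1) and (2) to Theorem
\ref{th-restrict} and Corollary \ref{co-limit}.
\end{proof}

This proof uses nothing about $\cF$ except (\ref{eq-bij}). So in the compact
cases we have only to establish that bijection.

\section{Class Functions on Compact Groups}\label{sec4}

\noindent
In this section $M=G$ is a compact simply connected group, and $K=G$ acts by
conjugation. Section \ref{sec2} applies with $\fa$ a Cartan subalgebra of
$\fg$ and $\Sigma$ the ordinary root system. The injectivity radius is
$R=2\pi/\ell$, where $\ell$ is the greatest length of a root
\cite[p.~318]{He78}. By (\ref{eq-roots}) it is constant along each classical
series.

Let $\Lambda^+$ be the set of dominant weights, $\chi_\mu$ the irreducible
character of highest weight $\mu$, and $\psi_\mu=\chi_\mu/\chi_\mu(e)$. Put
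$\varpi(\lambda)=\prod_{\alpha>0}\langle\lambda,\alpha\rangle$, so that
$\chi_\mu(e)=\varpi(\mu+\rho)/\varpi(\rho)$. A function $\Phi$ on $\fa_\C$ is
\emph{skew} if $\Phi\circ w=\det(w)\Phi$ for all $w\in W$. Invariant measures
on compact spaces have mass $1$.

\begin{theorem}[Gonzalez \cite{Go}; see {\cite[Theorem 8.1]{OS}}]\label{th-gonzalez}
Let $0<r<R$. A smooth class function $f$ belongs to $C_r^\infty(G)$ if and
only if there is a skew $\Phi\in\PW_r(\fa_\C)$ with
$\Phi(\mu+\rho)=\int_G f\,\overline{\chi_\mu}$ for all $\mu\in\Lambda^+$.
\end{theorem}

Every skew $\Phi\in\PW_r(\fa_\C)$ occurs here, since its rapid decay makes
$\sum\Phi(\mu+\rho)\chi_\mu$ smooth. Also $\Phi$ is determined by $f$. For
suppose that $\Phi=\widehat g$ is skew and vanishes on $\Lambda^++\rho$.
Every weight is either fixed by a reflection or $W$--conjugate to an element
of $\Lambda^++\rho$, so $\Phi$ vanishes on the weight lattice. Since $r<R$
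we may regard $g$ as a function on the torus $\exp\fa$. All its Fourier
coefficients are zero, so $g=0$.

By Lemma \ref{le-divide}, multiplication by $\varpi/\varpi(\rho)$ is a
bijection from $\PW_r(\fa_\C)^W$ onto the skew functions in $\PW_r(\fa_\C)$.
Hence for $0<r<R$ the condition
\begin{equation}\label{eq-Fcompact}
\cF f(\mu+\rho)=\int_M f(x)\,\overline{\psi_\mu(x)}\,dx
\quad\text{for all }\mu\in\Lambda^+
\end{equation}
defines a bijection $\cF:C_r^\infty(M)^K\to\PW_r(\fa_\C)^W$. For a factor of
type $D$ we have $\psi_\mu\circ\ws=\psi_{\sigma\mu}$. So (\ref{eq-sigma})
holds on $\Lambda^++\rho$, and by uniqueness it holds everywhere. This
proves (\ref{eq-bij}), and with it the following theorem.

\begin{theorem}\label{th-group}
Let $\{G_n\}$ be a propagating sequence of compact simply connected groups,
and suppose that $0<r<R_n$ for all $n$. With the definitions
{\rm (\ref{eq-Fcompact})} and {\rm (\ref{eq-C})}, assertions
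{\rm (1)--(3)} of Theorem {\rm \ref{th-noncompact}} hold.
\end{theorem}

\begin{remark}{\rm
In \cite[Theorems 4.5--4.7]{OW} the same maps are written in terms of the
shifted functions
$\lambda\mapsto\varpi(\lambda+\rho)F(\lambda+\rho)/\varpi(\rho)$ in place of
$F$. In the transformation law of those functions the sign attached to
$\sigma$ has to be read as $+1$, because $\varpi\circ\sigma=\varpi$.}
\hfill $\diamondsuit$
\end{remark}

\section{Spaces of Compact Type and Their Limits}\label{sec5}

\noindent
Now let $M=G/K$ be of compact type, with $G$ simply connected as in
\cite{OW}. Let $\ell$ be the greatest length of a restricted root. The
injectivity radius of $M$ is $R=\pi/\ell$; see \cite{Cr}. The spherical
functions $\psi_\mu$ are indexed by
\[
\Lambda^+=\bigl\{\mu\in\fa\bigm|
\langle\mu,\alpha\rangle/\langle\alpha,\alpha\rangle\in\Z_{\geqq0}
\text{ for all }\alpha\in\Sigma^+\bigr\}\, .
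\]

\begin{theorem}[\'Olafsson, Schlichtkrull {\cite[Theorem 4.2 and Remark 4.3]{OS}}]
\label{th-OS}
Consider the relation $F(\mu+\rho)=\int_M f\,\overline{\psi_\mu}$ for all
$\mu\in\Lambda^+$.
\begin{enumerate}
\item If $0<r<R/2$, then every $f\in C_r^\infty(M)^K$ is so related to some
$F\in\PW_r(\fa_\C)^W$.
\item If $r>0$ is less than the injectivity radius of $G$, then every
$F\in\PW_r(\fa_\C)^W$ is so related to exactly one $f\in C_r^\infty(M)^K$.
\end{enumerate}
\end{theorem}

Both parts apply when $r<R/2$. Indeed, the injectivity radius of $G$ is
$2\pi/|\beta|$, where $\beta$ is a longest root of a Cartan subalgebra
$\fh\supseteqq\fa$. The long roots of a simple ideal span its Cartan
subalgebra, and no such ideal lies in $\fk$, so we can choose $\beta$ with
$\theta\beta\ne\beta$. The angle between these two roots is at least
$\pi/3$. Hence the restricted root $\frac12(\beta-\theta\beta)$ has length
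at least $|\beta|/2$, and $2\pi/|\beta|\geqq R$.

It remains to see that $f$ determines $F$. In \cite[Section 7]{OS} this is
done by Carlson's theorem in the directions of the fundamental weights,
whose lengths grow with the rank. We use the same method with shorter
vectors.

\begin{lemma}\label{le-unique}
If $0<r<R/2$ and $F\in\PW_r(\fa_\C)$ vanishes on $\Lambda^++\rho$, then $F=0$.
\end{lemma}

\begin{proof}
There is a basis $\eta_1,\dots,\eta_d$ of $\fa$ with $|\eta_j|\leqq2\ell$
such that $\sum t_j\eta_j\in\Lambda^+$ for all integers
$t_1\geqq\dots\geqq t_d\geqq0$. For irreducible $M$, take $\eta_j$ to be the
orthogonal projection of $2ce_j$ to $\fa$, in the coordinates
(\ref{eq-roots}). This works because $c\leqq\ell$ and the positive roots are
among the $ce_i$, $2ce_i$ and $c(e_i\pm e_j)$ with $i<j$. For reducible $M$,
list the bases of the factors one after another.

The entire function $g(t)=F(\rho+\sum t_j\eta_j)$ has exponential type at
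most $2\ell r<\pi$ in each variable. By Carlson's theorem
\cite[p.~153]{Bo}, an entire function of one variable of exponential type
less than $\pi$ that vanishes at all large integers is zero. Fix integers
$t_2\geqq\dots\geqq t_d\geqq0$. Then $g(t)=0$ for all large integers $t_1$,
hence for all $t_1\in\C$. Next fix $t_1\in\C$ and integers
$t_3\geqq\dots\geqq t_d\geqq0$, and argue in the same way with $t_2$. After
$d$ steps we have $g=0$.
\end{proof}

Thus for $0<r<R/2$ condition (\ref{eq-Fcompact}) again defines a bijection
$\cF$ of $C_r^\infty(M)^K$ onto $\PW_r(\fa_\C)^W$. Formulas (\ref{eq-sigma})
and (\ref{eq-bij}) follow from uniqueness as in Section \ref{sec4}, and we
obtain the last form of the theorem.

\begin{theorem}\label{th-compact}
Let $\{M_n\}$ be a propagating sequence of simply connected spaces of
compact type, and suppose that $0<r<R_n/2$ for all $n$. With the definitions
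{\rm (\ref{eq-Fcompact})} and {\rm (\ref{eq-C})}, assertions
{\rm (1)--(3)} of Theorem {\rm \ref{th-noncompact}} hold.
\end{theorem}

\begin{remark}{\rm
Along a sequence of irreducible spaces $c$ is constant and $\ell_n\leqq2c$,
so every positive $r<\pi/(4c)$ is admissible. In \cite[Theorems 7.12 and
7.15]{OW} the closed ball of radius $r$ has to lie in a domain on which
$|\alpha(X)|<\pi/2$ for every root $\alpha$, and that forces $r<R_n/2$. By
Lemma \ref{le-unique} the maps $\mathcal S_\rho$ and $\mathcal I_\rho$ used
there are our $\cF$ and $\cF^{-1}$. So Theorem \ref{th-compact} contains
those two theorems. It also shows that $\cF_\infty$, which is stated there
to be injective, is bijective.} \hfill $\diamondsuit$
\end{remark}

\section{Comparison with the Proof by Invariant Theory}\label{sec6}

\noindent
Both proofs begin with Cowling's extension $F^\sharp$. In \cite{OW} one then
takes a basis $\{p_j\}$ of the polynomial algebra as a free module over the
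invariants of the larger Weyl group. By Rais' theorem (see \cite{Ra} and
\cite[Appendix B]{CD}) one can write $F^\sharp=\sum p_j\Phi_j$ with
invariant Paley--Wiener functions $\Phi_j$, one for each element of that
group. The restrictions of the $p_j$ are averaged over the smaller Weyl
group, and the averages are lifted to invariants of the larger one by the
case by case calculation of \cite{OW10}. Formula (\ref{eq-L}), which has $m$
terms, replaces all of these steps, and its only analytic cost is Lemma
\ref{le-divide}.

In the compact case we need neither the branching of spherical
representations nor the auxiliary domains of \cite[Sections 5 and 7]{OW}.
We do rely, as \cite{OW} does, on Theorem \ref{th-OS} for each individual
space, and the published proof of that theorem uses Rais' result. Sections
\ref{sec1}--\ref{sec4} make no use of it.

The formula depends on the coordinates of the classical series. That is no
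restriction for the limit theorems, since propagation is defined only for
those series. We have not reproved the auxiliary criterion
\cite[Theorem 1.6]{OW} for arbitrary pairs of reflection groups, nor its
separate application in \cite[Theorem 6.9]{OW} to the pair $\fa\subseteqq\fh$.

\end{document}
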